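\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\Stab}{\operatorname{Stab}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{rem1}{Remark 1}
\newtheorem*{rem2}{Remark 2}

\def\Proof{\noindent{\bf Proof}\quad}
\def\qed{\hfill$\square$\smallskip}

\begin{document}

\title[Virtual retractions of relatively cubulated groups]{Virtual retractions of relatively cubulated groups and small cancellation products}
\author{Claude}
\date{Autonomous unpublished manuscript}


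\begin{abstract}
By work of Agol and Haglund--Wise, a cubulated hyperbolic group virtually retracts to each of its quasiconvex subgroups. We decide whether this carries over to relatively hyperbolic groups which have residually finite peripheral subgroups and act relatively geometrically on a CAT(0) cube complex. It does, for all full relatively quasiconvex subgroups, when the Bowditch boundary has dimension at most one. In particular, a $C'(1/6)$ small cancellation product of arbitrary finitely generated residually finite groups virtually retracts to each of its factors. It fails in dimension two, already for a nilpotent peripheral subgroup.
\end{abstract}

\maketitle

\section*{Introduction}

In the last few years, much of the theory of cubulated hyperbolic groups has been extended to the relatively geometric actions of Einstein and Groves \cite{EG20,EG22,EGN24}. Such actions exist for small cancellation products \cite{EN21} and for many mapping tori \cite{DK22}, with no geometric assumption on the peripheral subgroups. Recall that an action of a relatively hyperbolic pair $(G,\CP)$ on a CAT(0) cube complex is \emph{relatively geometric} if it is cocompact, every $P\in\CP$ fixes a point, and every infinite cell stabilizer has finite index in a maximal parabolic subgroup. We then call $G$ \emph{relatively cubulated}. A subgroup is \emph{full} if its intersection with each maximal parabolic subgroup $P$ is finite or of finite index in $P$. We say that $G$ \emph{virtually retracts to} $H\leq G$ if some finite index subgroup $G'\leq G$ retracts onto $G'\cap H$.

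In a cubulated hyperbolic group $G$, every quasiconvex subgroup $H$ is separable and $G$ virtually retracts to $H$ \cite{Ag13,HW08}. For residually finite peripheral subgroups, Einstein and Groves \cite{EG22} proved the relative version of the first statement, together with a version of canonical completion and retraction. However, the Haglund--Wise retraction is defined on a quotient cube complex, and in the fundamental group of that complex all parabolic subgroups have been killed. As far as we know, the relative version of the second statement has remained open, even when $H$ is a peripheral subgroup. We show that the answer depends on the dimension of the boundary.

\begin{thmA}
Let $(G,\CP)$ be a finitely generated relatively cubulated group with residually finite peripheral subgroups. If its Bowditch boundary has covering dimension at most $1$, then $G$ virtually retracts to every full relatively quasiconvex subgroup. In particular, it virtually retracts to every $P\in\CP$.
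\end{thmA}

\begin{rem1}
Fullness can be replaced by a condition inside the peripheral subgroups (Corollary \ref{cor-nonfull}). Taking the product of the retractions, one also finds that a finite index subgroup of $G$ maps with free kernel to a direct product of a right-angled Artin group and finitely many peripheral subgroups (Corollary \ref{cor-free}). Note that our definition allows one to pass to a finite index subgroup of $H$. We do not claim that $H$ itself is a retract; see \cite{Mi21} for this distinction.
\end{rem1}

The closest earlier result is due to Chesebro, DeBlois and Wilton \cite[Section 5]{CDW12}, who obtained such retractions when the whole group $G$ is virtually compact special. By Martin--Steenbock \cite{MS17} and Reyes \cite{Re23}, this covers small cancellation products of virtually compact special groups. For general residually finite factors, Einstein and Ng \cite{EN21} proved that full relatively quasiconvex subgroups are separable, and Dahmani and Krishna \cite{DK22} did the same for the mapping tori below. We obtain retractions in both cases. The factors may, for instance, be nilpotent or have property (T).

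\begin{thmB}
Let $A_1,\dots,A_k$ be finitely generated residually finite groups. The group $G$ virtually retracts to every full relatively quasiconvex subgroup in each of the following cases.
\begin{enumerate}
\item $G$ is a $C'(1/6)$ small cancellation quotient of $A_1\ast\cdots\ast A_k$ by finitely many relators, and $\CP$ consists of the infinite factors.
\item $G=(A_1\ast\cdots\ast A_k\ast F_r)\rtimes_\phi\BZ$, where the $A_i$ are nontrivial and torsion-free and $k+r\geq 3$. The automorphism $\phi$ preserves the free factor system given by the $A_i$, and relative to it $\phi$ is fully irreducible, atoroidal and without twinned subgroups. The family $\CP$ consists of the suspensions of the $A_i$.
\end{enumerate}
\end{thmB}

To prove Theorem A, we embed $H$ in a wreath product so that every element of $H$ becomes a product of involutions. Since the domain of discontinuity of $H$ is one-dimensional, this embedding is represented by a cochain which is flat outside disjoint clusters of hyperplanes, and each cluster sees only one involution. The obstruction to extending the embedding is therefore a mod $2$ cohomology class on a special cube complex, and it dies in a finite cover. The last section shows that the bound on the dimension cannot be raised.

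\begin{thmC}
There is a relatively cubulated group $(G,\CP)$, with finitely generated torsion-free nilpotent peripheral subgroups and $2$-dimensional Bowditch boundary, which does not virtually retract to any $P\in\CP$.
\end{thmC}

\begin{rem2}
The obstruction in Theorem C lies in $H_2(P;\BQ)$. We do not know whether homology is the only obstruction in higher dimensions.
\end{rem2}

\section{Basics about relatively cubulated groups}

We collect the results that will be used later; see \cite{Bo12,Hr10} for relative hyperbolicity and \cite{HW08} for special cube complexes. In this section and the next, $G$ is finitely generated, it is hyperbolic relative to a finite family $\CP$ of infinite residually finite subgroups, and it acts relatively geometrically on a CAT(0) cube complex $X$. We assume that $G$ is neither finite nor parabolic, since otherwise our statements are trivial. These hypotheses pass to finite index subgroups, which have the same Bowditch boundary. Full relatively quasiconvex subgroups of $G$ are finitely generated.

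\begin{thm}[\cite{EG22}, see also \cite{GM23} for (c)]\label{thm-EG}
The following hold.
\begin{enumerate}
\item[(a)] $G$ is residually finite, and its full relatively quasiconvex subgroups are separable.
\item[(b)] If $H$ is full and relatively quasiconvex, then every finite set of cubes lies in an $H$-invariant convex subcomplex of $X$ with compact quotient.
\item[(c)] Let $L$ be a sufficiently deep finite index normal subgroup of $G$, and let $N_L$ be generated by the intersections of $L$ with the maximal parabolic subgroups. Then $G/N_L$ is hyperbolic, and $N_L\backslash X$ is a CAT(0) cube complex on which it acts properly and cocompactly.
\end{enumerate}
\end{thm}

Here ``sufficiently deep'' means contained in a certain fixed subgroup of finite index. By (c) and Agol's theorem \cite{Ag13}, $L$ has a finite index subgroup $G_0\geq N_L$ such that $G_0\backslash X$ is a compact special cube complex with fundamental group $G_0/N_L$. Passing to a further finite cover, we always assume that its $1$-skeleton is simplicial and that its hyperplanes are two-sided and do not self-osculate. As $X$ is simply connected, the map $X\to G_0\backslash X$ lifts to every connected finite cover. Such a cover is therefore of the form $G_1\backslash X$, where $G_1$ is the finite index subgroup of $G_0$ preserving the lift.

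Call $G$ \emph{tidy} if every cell stabilizer fixes the cell pointwise and is either trivial or maximal parabolic. Finite index subgroups of maximal parabolic subgroups are separable by (a), and there are finitely many orbits of cells. Hence $G$ has a tidy subgroup of finite index. If $G$ is tidy, the fixed sets $X^P$ of the maximal parabolic subgroups are pairwise disjoint, nonempty, compact, convex subcomplexes. Every other cell has trivial stabilizer, and so lies in only finitely many cubes.

\begin{lem}\label{lem-completion}
Let $G_0$ be a tidy finite index subgroup of $G$ such that $G_0\backslash X$ is special. Let $H\leq G_0$ act cocompactly on a convex subcomplex $B$, and suppose that $H\backslash B\to G_0\backslash X$ is a local isometry. Then there is a finite index subgroup $G_1\leq G_0$ containing $H$ such that:
\begin{enumerate}
\item[(a)] two cells of $B$ in the same $G_1$-orbit are in the same $H$-orbit;
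\item[(b)] two hyperplanes crossing $B$ in the same $G_1$-orbit are in the same $H$-orbit;
\item[(c)] if $w,w'$ cross $B$ and a $G_1$-translate of $w$ crosses $w'$, then an $H$-translate of $w$ crosses $w'$.
\end{enumerate}
\end{lem}

\Proof Canonical completion (\cite[Section 6]{HW08}, \cite[Section 3]{HW12}) gives a finite cover $G_1\backslash X$ which contains $H\backslash B$ as a subcomplex. This is (a). The canonical retraction onto $H\backslash B$ collapses some directions of each cube and maps what is left isomorphically onto a cube. So two parallel edges are either both collapsed or sent to parallel edges, and a square with no collapsed side is sent to a square. It follows that distinct hyperplanes of $H\backslash B$ extend to distinct hyperplanes of $G_1\backslash X$, and that the extensions cross only if the original hyperplanes do. This gives (b) and (c).
\qed

\begin{lem}\label{lem-good}
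Let $Y$ be a compact connected special cube complex and $Y_0$ a subcomplex whose components are locally convex. Let $o$ be a cellular $2$-cocycle with coefficients in $\BZ/2$ which vanishes on $Y_0$. Then on some finite cover of $Y$, the pullback of $o$ is the coboundary of a $1$-cochain which vanishes on the preimage of $Y_0$.
\end{lem}

\Proof The complex $Y$ is aspherical and $\pi_1Y$ is good in the sense of Serre \cite{Sc14}. So every class in $H^2(Y;\BZ/2)$ dies in a finite cover, and we may assume that $o=\delta b$. On each component $C$ of $Y_0$ the cochain $b$ is a cocycle, and it defines a homomorphism $\pi_1C\to\BZ/2$. The kernel is the fundamental group of a compact complex mapping to $Y$ by a local isometry, hence it is separable in $\pi_1Y$ \cite{HW08}. Choose a finite index normal subgroup of $\pi_1Y$ which meets each $\pi_1C$ inside this kernel. On the corresponding cover there is a $0$-cochain $\varphi$ with $b=\delta\varphi$ over $Y_0$. Take $b-\delta\varphi$.
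\qed

We turn to boundaries. Call a connected simplicial $G$-graph $K$ \emph{admissible} if it has finitely many orbits of edges, edge stabilizers are finite, and $v\mapsto\Stab(v)$ is a bijection from the vertices with infinite stabilizer to the maximal parabolic subgroups. Such a graph is fine and hyperbolic \cite{Bo12,MW11}. By \cite[Sections 8 and 9]{Bo12}, the set $\Delta=V(K)\cup\partial K$ carries a compact metrizable topology for which $G$ is a convergence group. The vertices are dense. Those with finite stabilizer are isolated, and removing them leaves the Bowditch boundary. By the countable sum theorem, $\Delta$ has the same dimension as the Bowditch boundary. Fix a metric $d$ on $\Delta$. We will use three properties.

\begin{enumerate}
\item[($\Delta1$)] A sequence of vertices converges to $\xi\in\partial K$ in $\Delta$ if and only if it does so in the sense of Gromov.
\item[($\Delta2$)] Let $\alpha_n$ be uniformly quasi-geodesic embedded paths from a vertex $z$ to vertices $y_n\neq z$. Then $y_n\to z$ if and only if each edge is the first edge of only finitely many $\alpha_n$.
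\item[($\Delta3$)] For vertices $u,v$ and $\epsilon>0$, only finitely many $g\in G$ satisfy $d(gu,gv)\geq\epsilon$.
\end{enumerate}

The first two come from Bowditch's description of the topology. If the third failed, the convergence property would make $u$ or $v$ a conical limit point. But a vertex is isolated or parabolic, and parabolic points are not conical \cite{Tu98}.

When $G$ is tidy, we obtain an admissible graph $K$ from $X^{(1)}$ by collapsing each $X^P$ to a vertex and identifying multiple edges (compare \cite{EGN24}). The map $X^{(1)}\to K$ is a quasi-isometry. It takes geodesics to embedded paths, because each $X^P$ is convex. We say that a vertex of $X$ \emph{lies in} a subset of $\Delta$ if its image does.

\section{Groups with one-dimensional boundary}

In this section we prove Theorems A and B. The following elementary lemma reduces the construction of a retraction to an extension problem involving involutions.

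\begin{lem}\label{lem-wreath}
Let $H$ be a finitely generated group. For some $n$ there is a homomorphism $\iota:H\to H^n$ whose first coordinate is the identity, such that every element of $\iota(H)$ is a product of involutions in $T=H^n\rtimes S_n$.
\end{lem}

\Proof Write $H/[H,H]$ as the direct sum of $\BZ^k$ and a finite group, and let $m\geq3$ annihilate the finite group. Let $\alpha_1,\dots,\alpha_k:H\to\BZ$ be the coordinates, and let $a_1,\dots,a_k\in H$ lift the basis of $\BZ^k$. Put $n=m+k$ and
$$\iota(h)=\big(\underbrace{h,\dots,h}_{m},\,a_1^{-m\alpha_1(h)},\dots,a_k^{-m\alpha_k(h)}\big).$$
The product of the coordinates of $\iota(h)$ lies in $[H,H]$.

Let $d_j(g)\in H^n$ have $g$ in position $1$, $g^{-1}$ in position $j$ and $1$ elsewhere. Since $d_j(g)\cdot(1\,j)$ is an involution, $d_j(g)$ is a product of two involutions. Multiplying $\iota(h)$ by such elements, we reach $(h',1,\dots,1)$ with $h'\in[H,H]$. This is also a product of involutions, because $[d_2(g),d_3(g')]=([g,g'],1,\dots,1)$.
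\qed

In the next three statements $G$ is tidy, and $K$ and $\Delta$ are obtained from $X$ as above. Half-spaces are regarded as sets of vertices of $X$. The \emph{carrier} of a hyperplane is the union of the closed cubes that it crosses.

\begin{lem}\label{lem-small}
Let $U$ be a neighbourhood in $\Delta$ of a point $\xi\in\partial K$. There is a hyperplane $w$, bounding a half-space $w^+$, such that all vertices of $w^+$ and of the carrier of $w$ lie in $U$, and $w^+$ contains all vertices lying in some neighbourhood of $\xi$.
\end{lem}

\Proof Fix a vertex $x_0$ of the hyperbolic graph $X^{(1)}$. The Gromov product $(y\cdot y')$ at $x_0$ is the number of hyperplanes separating $x_0$ from both $y$ and $y'$. Choose an integer $\kappa$ such that geodesics from $x_0$ to $y$ and $y'$ always stay $\kappa$-close up to time $(y\cdot y')$. By ($\Delta1$), there is an integer $r$ such that a vertex $u$ lies in $U$ whenever $(u\cdot y)\geq r$ for all vertices $y$ close enough to $\xi$. Put $\ell=(r+\kappa+2)\dim X$. Again by ($\Delta1$), $\xi$ has a neighbourhood $U'$ in which all Gromov products of vertices are at least $\ell$.

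Let $p$ be the vertex at distance $\ell$ from $x_0$ on a geodesic to some vertex in $U'$. At most $\dim X$ hyperplanes cross pairwise. So by Dilworth's theorem, there are $r+\kappa+2$ pairwise disjoint hyperplanes $w_1,w_2,\dots$ separating $x_0$ from $p$, in this order. Let $w=w_{r+1}$, and let $w^+$ be the side containing $p$. Then $w^+$ contains the $\kappa$-ball about $p$. Every geodesic from $x_0$ to a vertex in $U'$ meets this ball, and therefore ends in $w^+$. Finally, $w_1,\dots,w_r$ separate $x_0$ from $w^+$ and from the carrier of $w$. All vertices of these two sets thus lie in $U$.
\qed

Let $H$ be an infinite full relatively quasiconvex subgroup, with limit set $\Lambda$. It acts properly discontinuously on $\Omega=\Delta\setminus\Lambda$. Let $Z$ be the set of vertices of $X$ lying in $\Lambda$. Since $H$ is geometrically finite on $\Lambda$, these are exactly the vertices with infinite stabilizer in $H$, and they form finitely many $H$-orbits \cite{Hr10}. By fullness, the cubes meeting $Z$ also form finitely many $H$-orbits. Using Theorem \ref{thm-EG}(b), we fix a nonempty $H$-cocompact convex subcomplex $B_0$ containing all these cubes.

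The next lemma is well known for the Bowditch boundary. We include a proof for $\Delta$.

\begin{lem}\label{lem-cocompact}
The quotient $H\backslash\Omega$ is compact, and a finite index subgroup of $H$ acts freely on $\Omega$.
\end{lem}

\Proof For a vertex $x\in B_0\setminus Z$, let $V_x$ be the set of vertices whose nearest vertex in $B_0$ is $x$. No edge leaves $B_0$ at a vertex of $Z$, so the sets $V_x$ cover all vertices outside $Z$. Recall that $x$ lies on a geodesic from any vertex of $B_0$ to any vertex of $V_x$.

Suppose that vertices $y_n\in V_x$ converge to $\xi\in\Lambda$. If $\xi\in\partial K$, choose $h_n\in H$ with $h_nx\to\xi$. The Gromov product of $y_n$ and $h_nx$ at $x$ is zero, contradicting ($\Delta1$). Otherwise $\xi$ is the image of some $z\in Z$. Follow a fixed geodesic from $z$ to $x$, and then a geodesic to $y_n$. The images of these geodesics in $K$ all have the same first edge, contradicting ($\Delta2$). So the closure of $V_x$ in $\Delta$ is a compact subset of $\Omega$.

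There are finitely many $H$-orbits of such closures. Their union is closed in $\Omega$ by proper discontinuity, and it is dense. Hence $H\backslash\Omega$ is compact. Consequently only finitely many conjugacy classes of $H$ have fixed points in $\Omega$, and the last assertion follows from residual finiteness.
\qed

The following lemma is the only place where the dimension is used.

\begin{lem}\label{key-lemma}
Suppose that $\dim\Delta\leq1$ and that $H$ acts freely on $\Omega$. Let $\iota:H\to T$ be a homomorphism such that every element of $\iota(H)$ is a product of involutions of $T$. Then there are
\begin{itemize}
\item a function $F:X^{(0)}\setminus Z\to T$ with $F(hx)=\iota(h)F(x)$,
\item an $H$-invariant set $\CW$ of hyperplanes, with finitely many $H$-orbits, whose carriers are disjoint from $B_0$,
\item involutions $s_w\in T$ for $w\in\CW$, with $s_{hw}=s_w$,
\end{itemize}
with the following properties. Let $R$ be the union of the half-spaces which are bounded by a member of $\CW$ and do not meet $B_0$.
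\begin{enumerate}
\item[(a)] If $w,w'\in\CW$ cross, then $s_w=s_{w'}$.
\item[(b)] If $x,y$ are vertices of the carrier of $w\in\CW$, then $F(x)^{-1}F(y)\in\langle s_w\rangle$.
\item[(c)] The edges $xy$ with $x,y\notin Z\cup R$ and $F(x)\neq F(y)$ have trivial stabilizers in $G$ and form finitely many $H$-orbits.
\end{enumerate}
\end{lem}

\Proof The map $\Omega\to H\backslash\Omega$ is a covering of a compact metrizable space of dimension at most $1$. Choose a finite open cover of the quotient by evenly covered sets with relatively compact sheets, no three of which have a common point. The nerve of the cover of $\Omega$ by all the sheets is a graph $\Gamma$, on which $H$ acts freely with compact quotient. A partition of unity gives an equivariant continuous map $\nu:\Omega\to\Gamma$.

Choose an equivariant function $f$ from the vertices of $\Gamma$ to $T$. For one edge $uv$ in each orbit, write $f(u)^{-1}f(v)=s_1\cdots s_m$ as a product of involutions, and mark $m$ interior points of the edge. Since $K$ is countable, we can choose them so that none is the image of a vertex of $K$. Give $f$ the values
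$$f(u),\quad f(u)s_1,\quad\dots,\quad f(u)s_1\cdots s_m=f(v)$$
on the successive complementary segments, and extend everything equivariantly. Now $f$ is locally constant away from the marked points. Choose, equivariantly, pairwise disjoint open intervals $I_\mu$ about the marked points $\mu$. On $I_\mu\setminus\{\mu\}$ the function $f$ takes two values $t$ and $ts_\mu$, where $s_\mu$ is an involution and $s_{h\mu}=s_\mu$. Define $F$ on vertices as $f\circ\nu$.

The set $\nu^{-1}(\mu)$ is a compact subset of $\partial K\cap\Omega$. The vertices of $B_0$ do not accumulate in $\Omega$, since they form finitely many $H$-orbits. So each point of $\nu^{-1}(\mu)$ has a neighbourhood which lies in $\nu^{-1}(I_\mu)$ and contains no vertex of $B_0$. By Lemma \ref{lem-small} and compactness, we obtain a finite set $\CW_\mu$ of hyperplanes whose carriers miss $B_0$ and have all their vertices in $\nu^{-1}(I_\mu)$. Their half-spaces not meeting $B_0$ together contain all vertices in a neighbourhood of $\nu^{-1}(\mu)$. Do this for one $\mu$ in each orbit and put $\CW_{h\mu}=h\CW_\mu$.

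The sets $\nu^{-1}(I_\mu)$ are pairwise disjoint. Hence hyperplanes from different sets $\CW_\mu$ have disjoint carriers. Let $\CW=\bigcup_\mu\CW_\mu$, and let $s_w=s_\mu$ for $w\in\CW_\mu$. Then (a) and (b) hold.

An edge as in (c) is not contained in any $X^P$, because $F$ factors through $K$. So its stabilizer is trivial. Suppose that there are infinitely many such edges $x_ny_n$ in distinct $H$-orbits. By Lemma \ref{lem-cocompact}, we may assume that $x_n$ converges to a point $p\in\Omega$. By ($\Delta3$), $y_n\to p$ as well. Since $x_n\notin R$, the point $\nu(p)$ is not marked. Thus $f\circ\nu$ is constant near $p$, contradicting $F(x_n)\neq F(y_n)$.
\qed

A \emph{$T$-valued cochain} on a cell complex is a function $c$ from the oriented edges to $T$ with $c(\bar e)=c(e)^{-1}$. It is evaluated on edge paths by taking the ordered product. It is \emph{flat} on a $2$-cell if its value on the boundary is $1$. Suppose that a group acts on a simply connected complex, and that $c$ is invariant and flat on all $2$-cells. For a vertex $u$, evaluating $c$ on a path from $u$ to $gu$ then defines a homomorphism from the group to $T$.

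\begin{prop}\label{prop-key}
Suppose that the Bowditch boundary of $G$ has dimension at most $1$. Let $H$ be a full relatively quasiconvex subgroup, and let $\iota:H\to T$ be a homomorphism such that every element of $\iota(H)$ is a product of involutions of $T$. Then there are a finite index subgroup $G_2\leq G$ and a homomorphism $\rho:G_2\to T$ which agrees with $\iota$ on $H\cap G_2$.
\end{prop}

\Proof If $H$ is finite, this follows from residual finiteness. Otherwise we replace $G$ by a finite index subgroup, and $H$ by its intersection with that subgroup, so that $G$ is tidy and $H$ acts freely on $\Omega$. This is possible by Lemma \ref{lem-cocompact} and Theorem \ref{thm-EG}(a). Take $F$, $\CW$, $s_w$ and $R$ from Lemma \ref{key-lemma}.

\textbf{Step 1: an $H$-invariant cochain.} Let $E$ be the full simplex with vertex set $G$, and let $G$ act diagonally on the simply connected complex $X\times E$. Its $2$-cells have the forms square $\times$ vertex, edge $\times$ edge and vertex $\times$ triangle. We say that a cell of $X\times E$ lies \emph{over} its projection to $X$. Choose $\eta:G\to H$ with $\eta(h\gamma)=h\eta(\gamma)$ for $h\in H$, and put
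$$\hat F(x,\gamma)=\begin{cases}F(x)&\text{if }x\notin Z,\\ \iota(\eta(\gamma))&\text{if }x\in Z.\end{cases}$$
For an edge from $u$ to $v$, let $c_0(u,v)=\hat F(u)^{-1}\hat F(v)$ if neither endpoint lies over $R$, and let $c_0(u,v)=1$ otherwise. Then $c_0$ is $H$-invariant. If a cell of $X$ is not crossed by a member of $\CW$, then either all or none of its vertices belong to $R$. So $c_0$ is flat on every $2$-cell over such a cell.

Let $S$ consist of the vertices in $Z$, the edges with an endpoint in $Z$, and the edges in Lemma \ref{key-lemma}(c). Every edge on which $c_0$ is nontrivial lies over a cell of $S$. The cubes containing a cell of $S$ form finitely many $H$-orbits. By Theorem \ref{thm-EG}(b), there is an $H$-cocompact convex subcomplex $B\supseteq B_0$ which contains all these cubes and is crossed by every member of $\CW$.

\textbf{Step 2: a special quotient.} Choose a finite index normal subgroup $L\leq G$, deep enough for Theorem \ref{thm-EG}(c), with the following two properties.
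\begin{enumerate}
\item[(i)] $\Stab_L(z)\leq H$ for all $z\in Z$.
\item[(ii)] Let $x\in B\setminus Z$ be a vertex, and let $e,e'$ be edges of $B$ at $x$ with trivial stabilizers. If $1\neq g\in\Stab_L(x)$, then $ge\neq e'$, and $ge$ and $e'$ do not span a square.
\end{enumerate}
It suffices to check these at one vertex in each $H$-orbit. Property (i) can be arranged because $\Stab_H(z)$ is separable in $G$ and has finite index in $\Stab_G(z)$. In (ii), the vertex $x$ has trivial stabilizer in $H$, so it has finite valence in $B$, and $e'$ lies in finitely many squares. Thus (ii) excludes only finitely many nontrivial elements.

Let $G_0\leq L$ have finite index with $G_0\backslash X$ special, and let $H_0=H\cap G_0$. We claim that $H_0\backslash B\to G_0\backslash X$ is a local isometry. At a vertex of $Z$ it is an isomorphism of links by (i). At any other vertex $x$, an edge with nontrivial stabilizer is fixed by all of $\Stab_G(x)$. Together with (ii) and the convexity of $B$, this shows that the map of links is injective on vertices and sends non-adjacent vertices to non-adjacent vertices. Both links are flag complexes, so the claim follows. Let $G_1\geq H_0$ be the subgroup given by Lemma \ref{lem-completion}.

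\textbf{Step 3: a $G_1$-invariant cochain.} The stabilizer in $G_1$ of a cell $\sigma\in S$ lies in $H_0$. So by Lemma \ref{lem-completion}(a), if $g\in G_1$ and $g\sigma\subseteq B$, then $g\in H_0$. We can therefore define a $G_1$-invariant cochain $c$ by translating $c_0$ from the edges over $S$ to the edges over $G_1S$, and putting $c=1$ on all other edges. Moreover $c=c_0$ over $B$.

Let $\CW_1=G_1\CW$. By Lemma \ref{lem-completion}(b), a member of $\CW_1$ which crosses $B$ belongs to $\CW$, and the labels $s_w$ extend to a $G_1$-invariant labelling of $\CW_1$. By Lemma \ref{lem-completion}(c) and Lemma \ref{key-lemma}(a), crossing members of $\CW_1$ have the same label. We record two properties of $c$.
\begin{enumerate}
\item[(1)] If a cell $\tau$ of $X$ is not crossed by a member of $\CW_1$, then $c$ is flat on the $2$-cells over $\tau$.
\item[(2)] Over the carrier of $w\in\CW_1$, the cochain $c$ is the pullback of an $\langle s_w\rangle$-valued cochain on that carrier.
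\end{enumerate}
For (1), there is nothing to prove unless $\tau$ contains a cell of $G_1S$. In that case a translate of $\tau$ lies in $B$, and Step 1 applies. For (2), let $\sigma\in G_1S$ be a cell of the carrier. After translating, we may assume that $\sigma\in S$. Then $w$ crosses a cube containing $\sigma$. This cube lies in $B$, so $w\in\CW$. It follows that $\sigma$ is an edge with no endpoint in $Z$. Over $\sigma$, the cochain $c=c_0$ is therefore independent of the second coordinate, and its value lies in $\langle s_w\rangle$ by Lemma \ref{key-lemma}(b).

\textbf{Step 4: making the cochain flat.} Fix one of the finitely many labels $s$, and identify $\langle s\rangle$ with $\BZ/2$. Define a $2$-cochain $o_s$ on $X$ with coefficients in $\BZ/2$ as follows. On a square crossed by a hyperplane with label $s$, it is the value of $c$ on the boundary, which makes sense by (2). On all other squares it is zero.

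We check that $o_s$ is a cocycle. It suffices to consider a $3$-cube crossed by a hyperplane with label $s$. No other label occurs in this cube, so by (1) and (2) we have $o_s=\delta c$ on all six faces. Hence $\delta o_s$ vanishes on the cube.

The cocycle $o_s$ descends to the special cube complex $G_1\backslash X$. It vanishes on the union of the cubes not crossed by a hyperplane with label $s$, and the components of this union are locally convex. Apply Lemma \ref{lem-good} for each $s$. We obtain a finite index subgroup $G_2\leq G_1$ and $G_2$-invariant $1$-cochains $a_s$ on $X$, such that $\delta a_s=o_s$ and $a_s$ is supported on the edges dual to hyperplanes with label $s$.

Define $c'=c\cdot s^{a_s(e)}$ on the edges lying over an edge $e$ dual to a hyperplane with label $s$, and $c'=c$ elsewhere. This cochain is $G_2$-invariant. Consider a $2$-cell over a cell $\tau$. If $\tau$ is not crossed by a member of $\CW_1$, then $c'=c$ on its boundary, and $c'$ is flat by (1). If $\tau$ is an edge crossed by such a hyperplane, then $c'$ is flat because it is pulled back from $\tau$. If $\tau$ is a square crossed by a hyperplane with label $s$, then all four values of $c'$ lie in $\langle s\rangle$, and their product is $s^{o_s(\tau)+\delta a_s(\tau)}=1$.

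So $c'$ is flat everywhere. Choose a vertex $u$ over $B_0$, and let $\rho':G_2\to T$ be the resulting homomorphism. No member of $\CW_1$ crosses $B_0$, so $c'=c_0$ on the connected complex $B_0\times E$. As $B_0$ misses $R$, for $h\in H\cap G_2$ we get
$$\rho'(h)=\hat F(u)^{-1}\hat F(hu)=\hat F(u)^{-1}\iota(h)\hat F(u).$$
Conjugating $\rho'$ by $\hat F(u)$ gives $\rho$.
\qed

\textbf{Proof of Theorem A.} Let $H$ be full and relatively quasiconvex. Take $\iota:H\to H^n\rtimes S_n$ from Lemma \ref{lem-wreath}, and $\rho:G_2\to H^n\rtimes S_n$ from Proposition \ref{prop-key}. On the finite index subgroup $G_3=\rho^{-1}(H^n)$, the first coordinate of $\rho$ is a homomorphism $r:G_3\to H$ which is the identity on $H\cap G_3$. Let $G'=r^{-1}(H\cap G_3)$. Then $G'$ has finite index in $G$, we have $G'\cap H=H\cap G_3$, and $r$ retracts $G'$ onto this subgroup.
\qed

We draw two consequences. The first uses a reduction to full subgroups similar to the one in \cite[Section 5]{CDW12}.

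\begin{cor}\label{cor-nonfull}
Let $G$ be as in Theorem A and let $Q$ be relatively quasiconvex. Suppose that, for each maximal parabolic subgroup $P$ with $Q\cap P$ infinite, $Q\cap P$ is a retract of a finite index subgroup of $P$. Then $G$ virtually retracts to $Q$.
\end{cor}

\Proof Suppose that $Q\cap P$ is infinite and of infinite index in $P$. Mart\'inez-Pedroza's combination theorem \cite{MP09} gives a finite subset of $P\setminus Q$ with the following property. If $Q\cap P\leq P'\leq P$ and $P'$ avoids this subset, then $Q^+=\langle Q,P'\rangle$ is relatively quasiconvex and equals $Q\ast_{Q\cap P}P'$, and its infinite parabolic subgroups are conjugate in $Q^+$ into $Q$ or $P'$.

Retracts of residually finite groups are separable. So we may choose $P'$ of finite index in $P$ and retracting onto $Q\cap P$. Then $Q^+$ retracts onto $Q$ and satisfies the same hypothesis, and it has fewer conjugacy classes of maximal parabolic subgroups violating fullness. After finitely many steps, $Q$ is a retract of a full relatively quasiconvex subgroup. By Theorem A, there is a homomorphism from a finite index subgroup $G_3\leq G$ to $Q$ which is the identity on $G_3\cap Q$. We conclude as in the proof of Theorem A.
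\qed

The second applies Bass--Serre theory to a product of retractions, as Wu does for even Artin groups in \cite[Lemma 2.6 and Proposition 2.9]{Wu22}.

\begin{cor}\label{cor-free}
Let $G$ be as in Theorem A. Then a finite index subgroup of $G$ admits a homomorphism with free kernel to $A\times P_1\times\cdots\times P_m$, where $A$ is a finitely generated right-angled Artin group and each $P_i\in\CP$.
\end{cor}

\Proof For $P\in\CP$, let $r_P:G_P\to G_P\cap P$ be a retraction given by Theorem A. Let $L$ be a sufficiently deep finite index normal subgroup of $G$ contained in every $G_P$. Then $N_L$ is a free product of conjugates of the groups $L\cap P$ \cite[Theorem 7.19]{DGO17}. Choose $N_L\leq G_0\leq L$ of finite index with $G_0\backslash X$ special, so that $G_0/N_L$ embeds in a finitely generated right-angled Artin group $A$ \cite{HW08}.

Take the product of $G_0\to A$ with the maps $g\mapsto r_P(tgt^{-1})$, where $P\in\CP$ and $t$ runs through coset representatives of $L$ in $G$. The kernel lies in $N_L$ and meets every conjugate of every $L\cap P$ trivially. It thus acts freely on the Bass--Serre tree of $N_L$, so it is free.
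\qed

To deduce Theorem B we need a bound on the dimension of the boundary. The following is a relative form of an inequality of Bestvina and Mess \cite{BM91}. Manning and Wang \cite{MW20} prove results of this kind for pairs of type $F$. Our peripheral subgroups need not be finitely presented, so we give a proof. It does not use the cube complex.

\begin{prop}\label{prop-dim}
Suppose that $G$ acts cocompactly on a contractible $2$-dimensional simplicial complex $Y$ whose $1$-skeleton $K$ is admissible. Then the Bowditch boundary of $G$ has dimension at most $1$.
\end{prop}

\Proof Let $\Delta$ be the compactification of the vertex set of $K$. Distances and diameters of chains will refer to their vertex sets in $(\Delta,d)$. Every integral $1$-cycle bounds a unique $2$-chain, which we call its \emph{filling}.

\textbf{Claim 1.} \emph{A geodesic in $K$ has arbitrarily small diameter once its endpoints are close enough.}

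Let $a_n,b_n\to p$, and let $c_n$ be a vertex on a geodesic $[a_n,b_n]$. We must show that $c_n\to p$. If $p\in\partial K$, this follows from ($\Delta1$). Let $p$ be a vertex, and assume that $c_n\neq p$. By ($\Delta2$), it suffices to find a uniformly quasi-geodesic embedded path from $p$ to $a_n$ or $b_n$ which has the same first edge as a geodesic $[p,c_n]$. This is clear if $p\in[a_n,b_n]$. Otherwise, by hyperbolicity, one of the paths $[p,c_n][c_n,a_n]$ and $[p,c_n][c_n,b_n]$ is longer than a geodesic by at most a constant. It visits $p$ only once, and we erase its loops.

\textbf{Claim 2.} \emph{The filling of a $1$-cycle has arbitrarily small diameter once the cycle has small enough diameter.}

Join one vertex of the cycle to all the others by geodesics. Two of these geodesics with adjacent endpoints fellow travel, and we join their corresponding vertices by geodesics. This writes the cycle as a sum of circuits of uniformly bounded length. By Claim 1, applied twice, the union of these circuits has small diameter. Since $K$ is fine, there are finitely many orbits of circuits of bounded length. So given $\epsilon>0$, property ($\Delta3$) shows that for all but finitely many of them, the circuit and its filling together have diameter less than $\epsilon$. The exceptions do not occur when the cycle is small enough.

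\textbf{Claim 3.} \emph{Let $r>0$. With finitely many exceptions, a triangle $\sigma$ does not occur in the filling of any $1$-cycle at distance at least $r$ from $\sigma$.}

Otherwise there are distinct triangles $g_n\sigma$ occurring in the fillings of cycles $\gamma_n$ at distance at least $r$ from them. Pass to a subsequence so that $(g_n)$ has an attracting point $p$ and a repelling point $q$. Then $g_n\sigma\to p$ by ($\Delta3$), so eventually $\gamma_n$ avoids the $r/2$-ball about $p$. Outside this ball $g_n^{-1}$ converges uniformly to $q$. The diameter of $g_n^{-1}\gamma_n$ thus tends to $0$ while its filling contains $\sigma$. This contradicts Claim 2.

A compact metric space has dimension at most $1$ if every map from a closed subset $A$ to $\BR/\BZ$ extends over it \cite[Chapter VI]{HW41}. Homotopy classes of maps to the circle are classified by $\check H^1(-;\BZ)$. By Borsuk's homotopy extension theorem, it is therefore enough to show that the class of each map $f:A\to\BR/\BZ$ comes from $\check H^1(\Delta;\BZ)$.

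Write $A_t$ for the closed $t$-neighbourhood of $A$, and extend $f$ to some $A_{3r}$. Choose $0<\epsilon<r$ such that $f$ varies by less than $1/10$ on subsets of diameter less than $\epsilon$. For each vertex $v\in A_{3r}$, choose a lift $\theta(v)\in\BR$ of $f(v)$. For two such vertices with $d(u,v)<\epsilon$, let $n(u,v)$ be the integer nearest to $\theta(v)-\theta(u)$. Then $n(u,v)+n(v,v')=n(u,v')$ on triples of diameter less than $\epsilon$. Let $\psi_0$ be the integral $1$-cochain on $Y$ which equals $n$ where this is defined, and is zero elsewhere.

Let $\Sigma$ be the finite set of triangles which are exceptional in Claim 3 or have diameter at least $\epsilon$. Since $Y$ is contractible and $2$-dimensional, there is a $1$-cochain $\psi_1$ whose coboundary is zero on $\Sigma$ and equals $\delta\psi_0$ elsewhere. Let $\gamma$ be a $1$-cycle with vertices in $A_r$. A triangle of its filling either belongs to $\Sigma$, or lies in $A_{3r}$ and has diameter less than $\epsilon$. In both cases $\delta\psi_1$ vanishes on it, so $\psi_1(\gamma)=0$. After subtracting a coboundary, we may assume that $\psi_1$ vanishes on all edges with endpoints in $A_r$. Then $\psi=\psi_0-\psi_1$ equals $\psi_0$ on these edges, and $\delta\psi$ is supported on $\Sigma$. By Claim 2, $\psi$ vanishes on all sufficiently small $1$-cycles.

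By Claim 1, we can now choose $0<\epsilon'<\epsilon$ with the following properties. For $d(u,v)<\epsilon'$, the value $m(u,v)$ of $\psi$ on a geodesic from $u$ to $v$ does not depend on the geodesic. It is additive on triples of diameter less than $\epsilon'$, and it equals $n(u,v)$ when $u\in A_{\epsilon'}$. Cover $\Delta$ by finitely many open balls $U_i$ of radius $\epsilon'/2$ centred at vertices $v_i$. The integers $m(v_i,v_j)$ form a \v Cech cocycle. On $U_i\cap A$, let $\theta_i$ be the lift of $f$ within $1/10$ of $\theta(v_i)$. Then $\theta_j-\theta_i=m(v_i,v_j)$ on $U_i\cap U_j\cap A$, so our cocycle restricts to the class of $f$.
\qed

\textbf{Proof of Theorem B.} In case (1), $G$ is relatively cubulated by \cite[Theorem 1.2]{EN21}, applied to the action of each $A_i$ on a point. By \cite[Section 2]{MS17} (see also \cite[Section 3]{EN21}), $G$ acts cocompactly on a simply connected $C'(1/6)$ polygonal complex, and such a complex is contractible. The vertices with infinite stabilizer correspond to the cosets of the infinite factors, and all other cell stabilizers are finite. After subdivision, Proposition \ref{prop-dim} applies.

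In case (2), $G$ is relatively cubulated by \cite[Theorem 1.1]{DK22}. The peripheral subgroups $A_i\rtimes\BZ$ are residually finite, since $A_i$ is finitely generated and residually finite. The group $G$ acts cocompactly on the flow space of \cite[Section 2]{DK22}. This is the bi-infinite mapping telescope of a map of a tree with trivial edge stabilizers, so it is a contractible $2$-complex. The points with nontrivial stabilizer form the principal flow lines. These are pairwise disjoint lines, one for each maximal parabolic subgroup. Collapse each of them to a point and subdivide. Again Proposition \ref{prop-dim} applies.

In both cases the result follows from Theorem A.
\qed

\section{Relatively cubulated groups in general}

We now prove Theorem C. The example is obtained by attaching to the cusps of a hyperbolic $3$-manifold a group containing a torus whose orientation cannot be reversed, in the following sense.

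\begin{lem}\label{lem-chiral}
Let $N$ be the free nilpotent group of rank $2$ and class $7$. There are an oriented subgroup $D\cong\BZ^2$ of $N$ and a linear map $\omega:H_2(N;\BQ)\to\BQ$ such that:
\begin{enumerate}
\item[(a)] $\omega([D])>0$;
\item[(b)] if $N'\leq N$ has finite index and $f:N'\to N$ is a homomorphism, then $\omega(f_*[D\cap N'])\geq0$, where $D\cap N'$ has the induced orientation.
\end{enumerate}
\end{lem}

\Proof Let $\mathfrak f=\bigoplus_{j\geq1}\mathfrak f_j$ be the free Lie algebra over $\BQ$ on $x,y$. The Malcev Lie algebra of $N$, and of each finite index subgroup $N'$, is $\mathfrak n=\mathfrak f/\mathfrak f_{\geq8}$. By \cite{Pi78} and Hopf's formula, there are natural isomorphisms
$$H_2(N';\BQ)\cong H_2(\mathfrak n)\cong\mathfrak f_{\geq8}/\mathfrak f_{\geq9}\cong\mathfrak f_8.$$
A homomorphism $f:N'\to N$ induces an endomorphism of $\mathfrak n$. Lifting it to $\mathfrak f$, we see that it acts on $\mathfrak f_8$ through the induced linear map $\bar f$ of $\mathfrak f_1$.

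By Witt's formula, the parts of $\mathfrak f_8$ of bidegrees $(4,4)$ and $(5,3)$ have dimensions
$$\tfrac18\Big(\tbinom84-\tbinom42\Big)=8\qquad\text{and}\qquad\tfrac18\tbinom83=7.$$
So the $\mathrm{GL}_2(\BQ)$-module of highest weight $(4,4)$, which is $\det^4$, is a direct summand of $\mathfrak f_8$. Let $\omega:\mathfrak f_8\to\BQ$ be the projection onto it. Then
$$\omega(f_*z)=\det(\bar f)^4\,\omega(z)\qquad\text{for all }z\in\mathfrak f_8.$$
This identity is polynomial in $\bar f$, so it also holds when $\bar f$ is singular.

Since $\mathfrak f_8=[x,\mathfrak f_7]+[y,\mathfrak f_7]$, there are a free generator $a$ of $N$ and an element $b$ of the central subgroup $\gamma_7N$ such that $\omega([\log a,\log b])\neq0$. The subgroup $D=\langle a,b\rangle$ is free abelian of rank $2$, and its fundamental class corresponds to $\pm[\log a,\log b]\in\mathfrak f_8$. Orient $D$ so that (a) holds. The class of $D\cap N'$ is a positive multiple of $[D]$, so (b) follows from the identity above.
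\qed

\textbf{Proof of Theorem C.} Let $M$ be the compact core of an oriented cusped hyperbolic $3$-manifold of finite volume. By \cite{EG20}, $\pi_1M$ acts relatively geometrically, with respect to its cusp subgroups, on a CAT(0) cube complex $X_M$. After passing to a finite cover, we may assume that $\pi_1M$ is tidy. Let $T_1,\dots,T_k$ be the boundary tori, with the boundary orientation. Take copies $D_i\leq N_i$ of the pair in Lemma \ref{lem-chiral}. Form $G$ by amalgamating each $N_i$ with $\pi_1M$ along an orientation-preserving isomorphism $D_i\cong\pi_1T_i$.

By Dahmani's combination theorem \cite{Da03}, $G$ is hyperbolic relative to $\CP=\{N_1,\dots,N_k\}$. The boundary constructed there is a tree of $2$-spheres, glued at parabolic points and compactified by the ends of the Bass--Serre tree. Collapsing the branches outside a large finite subtree gives maps with arbitrarily small fibres onto $2$-dimensional polyhedra. So the boundary has dimension $2$.

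Let $C_i\subseteq X_M$ be the fixed set of $\pi_1T_i$. Take the disjoint union $G\times_{\pi_1M}X_M$ of copies of $X_M$, and identify $[g,x]$ with $[gn,x]$ for all $x\in C_i$ and $n\in N_i$. The copies are glued along convex subcomplexes in the pattern of the Bass--Serre tree, so the result is a CAT(0) cube complex. The action of $G$ is cocompact, $N_i$ fixes $C_i$, and every cell stabilizer is trivial or conjugate to some $N_i$. Hence $G$ is relatively cubulated.

Suppose that a finite index subgroup $G'$ admits a retraction $r$ onto $G'\cap N_j$. Let $M'\to M$ be the finite cover corresponding to $G'\cap\pi_1M$. Since $\partial M'$ is null-homologous in $M'$, we have
$$\sum_{T'}\omega(r_*[T'])=0,$$
where $T'$ runs through the boundary tori of $M'$. Each $T'$ covers some $T_i$, preserving orientation, and has fundamental group $G'\cap gD_ig^{-1}$ for some $g\in\pi_1M$. The homomorphism $n\mapsto r(gng^{-1})$ is defined on the finite index subgroup $N_i\cap g^{-1}G'g$ of $N_i$. So every summand is nonnegative by Lemma \ref{lem-chiral}(b). The summand corresponding to $G'\cap D_j$ is positive by Lemma \ref{lem-chiral}(a). This is a contradiction.
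\qed

\begin{thebibliography}{CDW12}

\bibitem[Ag13]{Ag13} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013).

\bibitem[BM91]{BM91} M. Bestvina and G. Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. 4 (1991).

\bibitem[Bo12]{Bo12} B. H. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. 22 (2012).

\bibitem[CDW12]{CDW12} E. Chesebro, J. DeBlois and H. Wilton, \emph{Some virtually special hyperbolic $3$-manifold groups}, Comment. Math. Helv. 87 (2012).

\bibitem[Da03]{Da03} F. Dahmani, \emph{Combination of convergence groups}, Geom. Topol. 7 (2003).

\bibitem[DGO17]{DGO17} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).

\bibitem[DK22]{DK22} F. Dahmani and S. Krishna M S, \emph{Cubulating a free-product-by-cyclic group}, arXiv:2212.09869.

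\bibitem[EG20]{EG20} E. Einstein and D. Groves, \emph{Relative cubulations and groups with a $2$-sphere boundary}, Compos. Math. 156 (2020).

\bibitem[EG22]{EG22} E. Einstein and D. Groves, \emph{Relatively geometric actions on CAT(0) cube complexes}, J. Lond. Math. Soc. 105 (2022).

\bibitem[EGN24]{EGN24} E. Einstein, D. Groves and T. Ng, \emph{Separation and relative quasiconvexity criteria for relatively geometric actions}, Groups Geom. Dyn. 18 (2024).

\bibitem[EN21]{EN21} E. Einstein and T. Ng, \emph{Relative cubulation of small cancellation free products}, arXiv:2111.03008.

\bibitem[GM23]{GM23} D. Groves and J. F. Manning, \emph{Hyperbolic groups acting improperly}, Geom. Topol. 27 (2023).

\bibitem[HW08]{HW08} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).

\bibitem[HW12]{HW12} F. Haglund and D. T. Wise, \emph{A combination theorem for special cube complexes}, Ann. of Math. 176 (2012).

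\bibitem[Hr10]{Hr10} G. C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010).

\bibitem[HW41]{HW41} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem[MW20]{MW20} J. F. Manning and O. Wang, \emph{Cohomology and the Bowditch boundary}, Michigan Math. J. 69 (2020).

\bibitem[MS17]{MS17} A. Martin and M. Steenbock, \emph{A combination theorem for cubulation in small cancellation theory over free products}, Ann. Inst. Fourier 67 (2017).

\bibitem[MP09]{MP09} E. Mart\'inez-Pedroza, \emph{Combination of quasiconvex subgroups of relatively hyperbolic groups}, Groups Geom. Dyn. 3 (2009).

\bibitem[MW11]{MW11} E. Mart\'inez-Pedroza and D. T. Wise, \emph{Relative quasiconvexity using fine hyperbolic graphs}, Algebr. Geom. Topol. 11 (2011).

\bibitem[Mi21]{Mi21} A. Minasyan, \emph{Virtual retraction properties in groups}, Int. Math. Res. Not. (2021).

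\bibitem[Pi78]{Pi78} P. F. Pickel, \emph{Rational cohomology of nilpotent groups and Lie algebras}, Comm. Algebra 6 (1978).

\bibitem[Re23]{Re23} E. Reyes, \emph{On cubulated relatively hyperbolic groups}, Geom. Topol. 27 (2023).

\bibitem[Sc14]{Sc14} K. Schreve, \emph{The strong Atiyah conjecture for virtually cocompact special groups}, Math. Ann. 359 (2014).

\bibitem[Tu98]{Tu98} P. Tukia, \emph{Conical limit points and uniform convergence groups}, J. Reine Angew. Math. 501 (1998).

\bibitem[Wu22]{Wu22} X. Wu, \emph{Poly-freeness of Artin groups and the Farrell--Jones Conjecture}, J. Group Theory 25 (2022).

\end{thebibliography}

\end{document}
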